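\documentclass[10pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\O{\mathcal{O}}
\DeclareMathOperator{\alg}{alg}

\title[Non-algebraic classes on a pencil of Enriques surfaces]
{Non-algebraic integral Hodge classes on a pencil of Enriques surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ottem and Suzuki that the integral Hodge conjecture fails on some pencil of Enriques surfaces over $\Q$ with torsion-free cohomology.
The threefold has a natural morphism to $\P^{2}$, and we choose the equations so that, modulo a prime, this morphism is given by squares on every irreducible curve.
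\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a smooth complex projective threefold.
The classes of curves on $X$ generate a subgroup $H^{4}_{\alg}(X,\Z)$ of the group $Hdg^{4}(X,\Z)$ of integral Hodge classes of degree four, and the integral Hodge conjecture for $X$ asserts that this subgroup is the whole group.
Koll\'ar \cite{BCC} disproved it for very general hypersurfaces in $\P^{4}$ of suitable degrees.
Later counterexamples include products of an Enriques surface with a curve \cite{BO}, Kummer threefolds \cite{D}, and products of a bielliptic surface with an elliptic curve \cite{A}.

The purpose of this note is to simplify the proof of the following theorem of Ottem and Suzuki \cite[Theorems 1.1 and 3.1]{OS}.

\begin{thm}[=Theorem \ref{t'}]\label{t}
On $\P^{1}\times\P^{2}\times\P^{2}$ there is a map
\[
\O^{\oplus 3}\rightarrow \O(1,2,0)\oplus\O(1,0,2),
\]
defined over $\Q$, whose rank one degeneracy locus $X$ is a pencil of Enriques surfaces, has no torsion in any $H^{i}(X,\Z)$, and satisfies
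\[
H^{4}_{\alg}(X,\Z)\subsetneq Hdg^{4}(X,\Z).
\]
\end{thm}

This was the first counterexample on a threefold with $CH_{0}=\Z$, and it was used in \cite{OS} to answer a question of Murre on Abel--Jacobi maps.
The sequel \cite{OS2} builds on its proof to construct pencils of Enriques surfaces of even index.

Our argument rests on a morphism $\varphi\colon X\to\P^{2}$.
The map of bundles is a $2\times 3$ matrix.
At a point of $X$ its rows span a line in $\C^{3}$, and $\varphi$ records this line.
We take the matrix to be congruent, modulo an arbitrary prime $p$, to
\begin{equation}\label{M0}
M_{0}=\begin{pmatrix}
s x_{0}^{2}& s x_{1}^{2}& s x_{2}^{2}\\
t y_{0}^{2}& t y_{1}^{2}& t y_{2}^{2}
\end{pmatrix},
\end{equation}
where $[s:t]$, $[x_{0}:x_{1}:x_{2}]$ and $[y_{0}:y_{1}:y_{2}]$ are the coordinates on the three factors.
Since $s$ and $t$ never vanish together, $\varphi$ is given on each component of the reduction of a curve either by $[x_{0}^{2}:x_{1}^{2}:x_{2}^{2}]$ or by $[y_{0}^{2}:y_{1}^{2}:y_{2}^{2}]$.
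So $\varphi^{*}\O(1)$ has even degree on every curve in $X$.
On the other hand, it has degree one on some integral Hodge class.

Obtaining divisibility of degrees from a degeneration is Koll\'ar's idea, and doing so by reduction modulo $p$ is due to Hassett--Tschinkel and Totaro \cite{T}.
From \cite{OS} we take the family of threefolds, its double cover, and the use of the Lefschetz theorem on that cover.
Our parity statement is a reformulation of the key congruence of \cite{OS} (see Remark \ref{r1}), which is proved there by making one row divisible by $s$ modulo a large prime.
That proof finds the ideal and the components of the flat limit of $X$, checks that one component is smooth, and compares divisors on it.
With $\varphi$ and $M_{0}$, the limit of $X$ need not be determined at all.

The topological part also becomes shorter.
In \cite[Lemmas 2.3 and 2.7]{OS} it uses a resolution of the ideal sheaf of $X$, van Kampen's theorem on a singular model, the invariance of $\pi_{1}$ under resolution of quotient singularities, and the Cartan--Leray spectral sequence.
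We use only Hopf's theorem on $H_{2}$, an elementary special case of the last of these, and the homology sequence of one pair.
No result of \cite{OS} or \cite{OS2} is assumed.

Section \ref{s2} describes the general threefold of the family and its homology.
Section \ref{s3} proves the parity statement and the theorem.
Varieties are complex unless another base is named, and homology has integer coefficients unless others are indicated.

\section{Geometry of the pencils}\label{s2}
By a \emph{pencil of Enriques surfaces} we mean a smooth connected projective threefold together with a morphism to $\P^{1}$ whose general fiber is an Enriques surface.

We write a map $\O^{\oplus 3}\to\O(1,2,0)\oplus\O(1,0,2)$ as a matrix
\[
M=\begin{pmatrix} a\\ b\end{pmatrix}
=\begin{pmatrix} a_{0}&a_{1}&a_{2}\\ b_{0}&b_{1}&b_{2}\end{pmatrix},
\]
where the $a_{i}(s,t;x)$ and $b_{i}(s,t;y)$ are forms of bidegree $(1,2)$. Put
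\begin{align*}
X&=\{a_{i}b_{j}=a_{j}b_{i}\text{ for all }i,j\}\subset\P^{1}\times\P^{2}\times\P^{2},\\
Y&=\{a_{i}=b_{i}\text{ for all }i\}\subset\P^{1}\times\P^{5},
\end{align*}
where $\P^{5}$ has coordinates $[x:y]$.
By Bertini's theorem, the following hold for all $M$ in a non-empty Zariski open subset $\Omega$ of the vector space of these matrices.
\begin{enumerate}
\item[(a)] \emph{$M$ vanishes nowhere, and $X$ is smooth of pure dimension three.}
Indeed, the target bundle is globally generated, so a general $M$ is transverse to the loci of matrices of rank zero and of rank one. These have codimension six and two.
\item[(b)] \emph{Each of the subschemes $\{a=0\}$ and $\{b=0\}$ of $\P^{1}\times\P^{2}$ consists of twelve reduced points.}
Here $12=c_{1}(\O(1,2))^{3}$.
\item[(c)] \emph{The three equations of $Y$ successively cut out smooth varieties of dimension five, four and three.}
Indeed, they are general members of a base point free subsystem of $|\O(1,2)|$.
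\end{enumerate}
From now on $M$ lies in $\Omega$.

By (b), the subschemes $A=\{a=0\}$ and $B=\{b=0\}$ of $\P^{1}\times\P^{2}\times\P^{2}$ each consist of twelve disjoint reduced planes, lying in fibers over $\P^{1}$.
They are contained in $X$, and $A\cap B=\emptyset$ by (a).
We use the following notation:
\begin{itemize}
\item[-] $A=E_{1}+\dots+E_{12}$ and $B=E_{13}+\dots+E_{24}$, as divisors on $X$;
\item[-] $F,H_{1},H_{2}$ are the pullbacks to $X$ of the hyperplane classes of the three factors;
\item[-] $X^{\circ}=X\setminus(A\cup B)$;
\item[-] $Y^{\circ}=Y\cap\{x\neq0,\ y\neq 0\}$, which by (b) is the complement of $24$ points in $Y$.
\end{itemize}

The morphisms $[a]\colon X\setminus A\to\P^{2}$ and $[b]\colon X\setminus B\to\P^{2}$ agree on $X^{\circ}$, so they glue to a morphism
\[
\varphi\colon X\rightarrow\P^{2}.
\]
Let $L$ be the pullback of the class of a line, and let $z=(z_{0},z_{1},z_{2})$ be the pullbacks of the coordinates.
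The vector $z$ vanishes nowhere and $a$ is proportional to it.
Hence $a=\lambda z$ for a section $\lambda$ of $\O_{X}(F+2H_{1}-L)$, and the zero scheme of $\lambda$ is $A$.
Arguing in the same way with $b$, we get
\begin{equation}\label{L}
L\sim F+2H_{1}-A\sim F+2H_{2}-B.
\end{equation}

The Lefschetz hyperplane theorem says that the inclusion of a smooth ample divisor of dimension at least three in a smooth projective variety induces isomorphisms on $\pi_{0}$, $\pi_{1}$ and $H_{2}$.
By (c) it can be applied three times.
Deleting finitely many points from a real six-manifold does not affect $\pi_{0}$, $\pi_{1}$ or $H_{2}$ either.
Thus $Y^{\circ}$ is connected, and
\begin{equation}\label{Lef}
\pi_{1}(Y^{\circ})=1,\qquad H_{2}(Y^{\circ})\xrightarrow{\ \sim\ }H_{2}(\P^{1}\times\P^{5})=\Z^{2}.
\end{equation}

The next lemma is a relative form of a classical construction \cite[Example VIII.18]{B}.

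\begin{lem}\label{l1}
The projection $[x:y]\mapsto([x],[y])$ induces an \'etale double cover $q\colon Y^{\circ}\to X^{\circ}$, and $X\to\P^{1}$ is a pencil of Enriques surfaces.
\end{lem}
\begin{proof}
At a point of $Y^{\circ}$ the two rows of $M$ are equal, so both are non-zero by (a), and the image point lies in $X^{\circ}$.
Locally on $X^{\circ}$, after normalizing the homogeneous coordinates, we have $a=ub$ for an invertible function $u$.
A point $[x:wy]$ with $w\neq0$ then satisfies the equations of $Y$ exactly when $w^{2}=u$.
So $q$ is an \'etale double cover.
In particular $X^{\circ}$ is connected, and so is its closure $X$.

Over a general point of $\P^{1}$, the fibers of $X$ and $Y$ lie in $X^{\circ}$ and $Y^{\circ}$.
The fiber of $Y$ is a smooth complete intersection of three quadrics in $\P^{5}$, hence a K3 surface.
The fiber of $X$ is its quotient by a free involution, hence an Enriques surface.
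\end{proof}

\begin{lem}\label{l2}
We have $\pi_{1}(X^{\circ})=\Z/2$, and $\alpha\mapsto(\alpha\cdot F,\ \alpha\cdot H_{1})$ is an isomorphism $H_{2}(X^{\circ})\to\Z^{2}$.
\end{lem}
\begin{proof}
By \eqref{Lef}, $q$ is the universal cover, which gives the first assertion.
Hopf's theorem \cite[Theorem II.5.2]{Br} states that for a connected CW complex with fundamental group $G$, the cokernel of the Hurewicz map $\pi_{2}\to H_{2}$ is $H_{2}(G)$.
As $H_{2}(\Z/2)=0$, every class in $H_{2}(X^{\circ})$ is represented by a sphere, and spheres lift to $Y^{\circ}$.
So the first of the maps
\[
H_{2}(Y^{\circ})\xrightarrow{\ q_{*}\ }H_{2}(X^{\circ})\xrightarrow{\ (F,H_{1})\ }\Z^{2}
\]
is surjective.
Since $q^{*}F$ and $q^{*}H_{1}$ are the hyperplane classes of $\P^{1}$ and $\P^{5}$, the composite is the isomorphism in \eqref{Lef}.
Hence both maps are bijective.
\end{proof}

\begin{lem}\label{l3}
None of the groups $H^{i}(X,\Z)$ has torsion, and $Hdg^{4}(X,\Z)=H^{4}(X,\Z)$.
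\end{lem}
\begin{proof}
By the Thom isomorphism $H_{k}(X,X^{\circ})\cong H_{k-2}(A\cup B)$, the homology sequence of the pair $(X,X^{\circ})$ reads
\[
H_{2}(X^{\circ})\rightarrow H_{2}(X)\xrightarrow{\ e\ }\Z^{24}\xrightarrow{\ \partial\ }H_{1}(X^{\circ})\rightarrow H_{1}(X)\rightarrow0,
\]
where $e(\alpha)=(\alpha\cdot E_{j})_{j}$.
By \eqref{L}, the number $\alpha\cdot(A-B)$ is always even, so $e$ is not surjective and $\partial\neq0$.
Since $H_{1}(X^{\circ})=\Z/2$, it follows that $H_{1}(X)=0$.

A class in the kernel of $e$ comes from $H_{2}(X^{\circ})$, so by Lemma \ref{l2} it vanishes if it is orthogonal to $F$ and $H_{1}$.
In other words, intersection with the divisors $F,H_{1},E_{1},\dots,E_{24}$ defines an injection
\[
H_{2}(X)\hookrightarrow\Z^{26}.
\]
So $H_{0}(X)$, $H_{1}(X)$ and $H_{2}(X)$ are free.
Then $H^{i}(X,\Z)$ is free for $i\leq3$ by universal coefficients, and for $i\geq4$ by Poincar\'e duality.
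The injection also shows that divisor classes span $H^{2}(X,\Q)$.
Hence $H^{2}(X,\C)$ is of type $(1,1)$, and its dual $H^{4}(X,\C)$ is of type $(2,2)$.
\end{proof}

\section{Proof of Theorem \ref{t}}\label{s3}
Fix any prime number $p$, and let $M_{0}$ be the matrix \eqref{M0}.

\begin{lem}\label{l4}
Suppose that $M\in\Omega$ has integer coefficients and that $M\equiv M_{0}\pmod p$.
Then $C\cdot L$ is even for every integral curve $C\subset X$.
\end{lem}
\begin{proof}
Use the graph of $\varphi$ to embed $C$ in $P=\P^{1}\times\P^{2}\times\P^{2}\times\P^{2}$, with coordinates $z$ on the last factor.
Then $C\cdot L$ is the degree of $\O(0,0,0,1)$ on $C$, and $C$ satisfies the equations
\begin{equation}\label{graph}
z_{i}a_{j}-z_{j}a_{i}=0,\qquad z_{i}b_{j}-z_{j}b_{i}=0\qquad(0\leq i<j\leq2).
\end{equation}
The curve $C$ is defined over a finitely generated field $K\subset\C$.
Extend the $p$-adic valuation of $\Q$ to a discrete valuation of $K$, with valuation ring $R$, and let $\mathcal{C}$ be the closure of $C_{K}$ in $P_{R}$.
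It is flat and projective over $R$, so a line bundle has the same degree on its two fibers.
Therefore
\[
C\cdot L=\sum_{\Gamma}m_{\Gamma}\deg\O(0,0,0,1)|_{\Gamma},
\]
where the integral curves $\Gamma$ are the components of the special fiber and the $m_{\Gamma}$ are their multiplicities.

The equations \eqref{graph} have integer coefficients, so they hold on $\mathcal{C}$.
On $\Gamma$ they become
\[
s\,(z_{i}x_{j}^{2}-z_{j}x_{i}^{2})=0,\qquad t\,(z_{i}y_{j}^{2}-z_{j}y_{i}^{2})=0.
\]
One of $s$ and $t$ is not identically zero on $\Gamma$, and it can be cancelled because $\Gamma$ is integral.
So on all of $\Gamma$ we have $[z]=[x_{0}^{2}:x_{1}^{2}:x_{2}^{2}]$, or on all of $\Gamma$ we have $[z]=[y_{0}^{2}:y_{1}^{2}:y_{2}^{2}]$.
Accordingly $\O(0,0,0,1)|_{\Gamma}$ is the square of $\O(0,1,0,0)|_{\Gamma}$ or of $\O(0,0,1,0)|_{\Gamma}$, and its degree is even.
\end{proof}

\begin{thm}\label{t'}
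The set $\Omega$ contains matrices with integer coefficients which are congruent to $M_{0}$ modulo $p$.
For each of them, the degeneracy locus $X$ is a pencil of Enriques surfaces defined over $\Q$, has no torsion in any $H^{i}(X,\Z)$, and satisfies
\[
H^{4}_{\alg}(X,\Z)\subsetneq Hdg^{4}(X,\Z).
\]
\end{thm}
\begin{proof}
The matrices $M_{0}+pN$, where $N$ has integer coefficients, are Zariski dense in the space of all matrices, so some of them lie in $\Omega$.
For such a matrix, Lemmas \ref{l1} and \ref{l3} give everything except the strict inclusion.

By Lemma \ref{l2}, there is a class $\beta\in H_{2}(X)=H^{4}(X,\Z)$ which comes from $X^{\circ}$ and has $\beta\cdot F=1$ and $\beta\cdot H_{1}=0$.
Since $X^{\circ}$ is disjoint from $A$, we have $\beta\cdot A=0$, and \eqref{L} gives
\[
\beta\cdot L=1.
\]
The class $\beta$ is a Hodge class by Lemma \ref{l3}, and it is not algebraic by Lemma \ref{l4}.
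\end{proof}

\begin{rem}\label{r1}
In view of \eqref{L}, Lemma \ref{l4} says that $C\cdot F\equiv C\cdot A\pmod 2$.
This is the congruence that Ottem and Suzuki obtain, for their choice of matrix, in the proof of \cite[Theorem 3.1]{OS}.
\end{rem}

\begin{rem}
Let $m,n\geq2$, and replace each $\P^{2}$ by $\P^{n}$ and $M$ by a $2\times(n+1)$ matrix of forms of bidegree $(1,m)$ with $a_{i}\equiv sx_{i}^{m}$ and $b_{i}\equiv ty_{i}^{m}$ modulo $p$.
Then $q$ is a cyclic cover of degree $m$, the group $H_{2}(\Z/m)$ vanishes, and \eqref{L} holds with $m$ in place of $2$.
The arguments above therefore give a smooth projective $(n+1)$-fold over $\Q$ whose group $H_{2}$ is torsion-free and consists of Hodge classes, such that $L$ has degree one on some class and degree divisible by $m$ on every curve.
For $m=2$ and $n$ even, these varieties belong to the families of \cite[Theorem 3.3]{OS}.
\end{rem}

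\begin{thebibliography}{OS2}

\bibitem[A]{A} T. Alexandrou, \emph{A surface with representable $CH_{0}$-group but no universal zero-cycle}, arXiv:2602.13435.

\bibitem[BCC]{BCC} E. Ballico, F. Catanese, C. Ciliberto (eds.), \emph{Trento examples}, in: Classification of irregular varieties (Trento, 1990), Lecture Notes in Math. 1515, Springer, 1992, 134--139.

\bibitem[B]{B} A. Beauville, \emph{Complex algebraic surfaces}, 2nd ed., London Math. Soc. Student Texts 34, Cambridge Univ. Press, 1996.

\bibitem[BO]{BO} O. Benoist, J. C. Ottem, \emph{Failure of the integral Hodge conjecture for threefolds of Kodaira dimension zero}, Comment. Math. Helv. 95 (2020), 27--35.

\bibitem[Br]{Br} K. S. Brown, \emph{Cohomology of groups}, Graduate Texts in Math. 87, Springer, 1982.

\bibitem[D]{D} H. A. Diaz, \emph{On the unramified cohomology of certain quotient varieties}, arXiv:1906.06598.

\bibitem[OS]{OS} J. C. Ottem, F. Suzuki, \emph{A pencil of Enriques surfaces with non-algebraic integral Hodge classes}, Math. Ann. 377 (2020), 183--197. Numbering as in arXiv:1906.08994.

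\bibitem[OS2]{OS2} J. C. Ottem, F. Suzuki, \emph{An $\O$-acyclic variety of even index}, with an appendix by O. Wittenberg, arXiv:2010.06079.

\bibitem[T]{T} B. Totaro, \emph{On the integral Hodge and Tate conjectures over a number field}, Forum Math. Sigma 1 (2013), e4.

\end{thebibliography}

\end{document}
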